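# Composition of singular integrals controlled by multiple norms: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Contents.** 1. Introduction. 2. The classes $\mathcal P^s(E)$. 3. Dyadic decomposition of kernels. 4. Composition of kernels. 5. Extended kernels and operators. 6. Operators associated with vector fields. 7. The algebra of operators. 8. The role of pseudo-differential operators.

## 1. Introduction

This paper determines when a composition of singular integrals with kernels controlled by multiple norms is again an operator of that kind. The answer is the vanishing of finitely many Taylor coefficients. It is valid on every smooth manifold and in every system of charts. No group structure is needed, and the factors may belong to different classes.

### 1.1 Background

Nagel, Ricci, Stein and Wainger [NRSW2] attach a class of kernels $\mathcal P_0(E)$ to a matrix of exponents $E=(e(j,k))$. Their main theorem [NRSW2, Theorems 8.9 and 9.2] concerns a homogeneous nilpotent group and a *doubly monotone* matrix. It says that the convolution operators are bounded on $L^p$, $1<p<\infty$, and form an algebra. They also treat variable coefficients on such a group. The corresponding results for flag kernels are in [NRSW1] and, by a symbolic calculus, in [G].

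On manifolds, Stein and Yung [SY] constructed an algebra containing the isotropic operators and those adapted to a distribution of $k$-planes. Street [S2, S3] and Mohsen [M] constructed multi-parameter calculi from Hörmander vector fields, the first by kernel estimates and the second by groupoids.

These works give sufficient conditions for closure under composition. For the different question of $L^p$ boundedness, Stein and Street [SS] gave a sufficient condition, which Zhang [Z] showed to be necessary in the real analytic case.

### 1.2 Some motivating examples

Consider the Heisenberg group, with product
$$(x+x',\;y+y',\;t+t'+\tfrac12(xy'-yx')).$$
Take Calderón–Zygmund kernels $K$ and $L$, rapidly decreasing at infinity, for the dilations with exponents $(1,1,\sigma)$ and $(1,1,\tau)$. By [NRSW2], $K*L$ lies in a class $\mathcal P_0(E)$ if $\sigma,\tau\le2$. We show that the exact range is
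$$\frac1\sigma+\frac1\tau\ge1 .$$
Outside this range $K*L$ need not even be a product kernel. Thus the pair $(3,\frac32)$ is admissible, although the kernels with $\sigma=3$ lie in no algebra $\mathcal P_0(E)$.

On the same group, $\mathcal P_0(E)$ is an algebra exactly when $1/e(3,1)+1/e(3,2)\ge1$, in the normalization of Section 2.

The coordinates and the order of the factors both matter. If the last component of the product is written as $t+t'+xy'$, the condition for two homogeneities $a$ and $b$ is $a_1/a_3+b_2/b_3\ge1$.

### 1.3 Plan of the paper

Suppose that each point $x$ of a manifold is the center of coordinates $z^x_1,\dots,z^x_N$, depending smoothly on $x$. Let $X_j$ be the vector field equal to $\partial/\partial z_j^x$ at $x$. Let $\Psi^0(E)$ consist of the operators whose kernel, read in the chart at $x$, belongs to $\mathcal P_0(E)$ and depends smoothly on $x$. The main results are the following.

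**(A)** *$\Psi^0(E)$ is an algebra if and only if, for all $x$ and $k$,*
$$(X_{j_1}\cdots X_{j_r}z^x_k)(x)=0\quad\text{whenever}\quad\frac1{e(k,j_1)}+\dots+\frac1{e(k,j_r)}<1. \tag{1.1}$$
*In that case operators of all orders compose, the classes are closed under adjoints, and operators of order zero are bounded on $L^p$* (Theorem 7.1).

**(B)** *There is a necessary and sufficient condition of the same kind for $\Psi^0(E_1)\cdots\Psi^0(E_r)\subset\Psi^0(E)$, for arbitrary matrices* (Theorem 5.2). It comes from a dichotomy (Theorem 4.1). Either all compositions obey the estimates valid for Euclidean convolution, or some composition of Calderón–Zygmund kernels is not a product kernel.

**(C)** *For any spanning family of vector fields, independent or not, a condition on single brackets gives an algebra* (Theorem 6.1). For a frame this condition is also necessary. For dependent fields it is not (Example 7.3), and we do not give a characterization in that case.

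Sections 2 and 3 are preparatory, and the main argument is in Section 4. In Section 6.2 we deduce from [SS] that $L^p$ boundedness in exponential coordinates needs no compatibility condition at all. Section 7 recovers the main theorem of [NRSW2]. Section 8 extends its theorem on pseudo-differential operators from stratified groups to arbitrary Hörmander systems.

## 2. The classes $\mathcal P^s(E)$

### 2.1 Notation

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\widehat K(\xi)=\int K(z)e^{-i\xi\cdot z}dz$. For $a\in\mathbb R^N$ put
$$2^az=(2^{a_1}z_1,\dots,2^{a_N}z_N),\qquad[\varphi]_a(z)=2^{a_1+\dots+a_N}\varphi(2^az).$$
Inequalities, minima and maxima of vectors and matrices are taken entrywise.

Every matrix $E$ is $N\times N$, has entries in $(0,\infty)$, and satisfies the basic hypothesis of [NRSW2]:
$$e(j,j)=1,\qquad e(j,l)\le e(j,k)e(k,l).$$
The maximum of finitely many such matrices is another one. Set
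$$\rho_j(\xi)=\max_k\langle\xi_k\rangle^{1/e(k,j)},\qquad\ell_j=\log_2\rho_j,\qquad\rho^s=\prod_j\rho_j^{s_j}.$$
We write $\rho_E$ and $\ell_E$ when the matrix must be specified.

**Definition 2.1.** For $s\in\mathbb R^N$, $\mathcal P^s(E)$ is the Fréchet space of tempered distributions $K$ such that $|\partial^\alpha\widehat K|\le C_\alpha\rho^{s-\alpha}$ for all $\alpha$.

Since $\rho_j\gtrsim\langle\xi\rangle^c$ for some $c>0$, these kernels agree with Schwartz functions away from the origin.

By [NRSW2, Theorems 4.1 and 4.2], $\mathcal P^0(E)$ is the class $\mathcal P_0(E)$ with one-dimensional blocks. Larger blocks give nothing more. If the coordinates $l',l$ have dilation exponents $d_{l'},d_l$ and lie in the blocks $k,j$, one takes $d_{l'}e(k,j)/d_l$ as the $(l',l)$ entry. By [NRSW2, Proposition 5.2],
$$\mathcal P^0(E)\subset\mathcal P^0(E')\iff E\le E'. \tag{2.1}$$

### 2.2 Cones and Calderón–Zygmund kernels

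The convex cone
$$\Gamma(E)=\{a\in[0,\infty)^N:\ a_k\le e(k,j)a_j\text{ for all }j,k\}$$
is closed under minima and maxima. The entries of each of its nonzero elements are positive and comparable. It contains $p^k=(1/e(k,j))_j$, and therefore contains $\ell(\xi)$. Moreover,
$$a\ge a_kp^k\qquad(a\in\Gamma(E)). \tag{2.2}$$

For $a\in(0,\infty)^N$ let $E_a=(a_j/a_k)_{j,k}$ and $\mathcal{CZ}_a=\mathcal P^0(E_a)$. These are the Calderón–Zygmund kernels of homogeneity $a$ with rapid decay. They belong to $\mathcal P^0(E)$ when $a\in\Gamma(E)$.

We use two standard facts. If $\varphi\in C_c^\infty$, the dilates $[\varphi]_{ta}$, $t\ge0$, form a bounded subset of $\mathcal{CZ}_a$. If also $\int\varphi=0$ and $\sigma>0$ is fixed, so do the finite sums
$$\sum_jc_j[\varphi]_{t_ja},\qquad|c_j|\le1,\quad t_j\ge0,\quad|t_j-t_{j'}|\ge\sigma\ \ (j\ne j'). \tag{2.3}$$
The second follows by summing geometric series, using the rapid decay of $\widehat\varphi$ and the bound $|\widehat\varphi(\xi)|\lesssim|\xi|$.

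### 2.3 Adapted maps

Fix matrices $E_1,\dots,E_r$ and write $\mathbf z=(z^1,\dots,z^r)\in(\mathbb R^N)^r$. The *$k$-weight* of the variable $z_j^\nu$ is $1/e_\nu(k,j)$. The $k$-weight of a monomial is the sum of the $k$-weights of its factors.

**Definition 2.2.** A smooth map $\mu(\mathbf z)\in\mathbb R^N$, defined near $0$, is *adapted* to $(E_1,\dots,E_r)$ if, for each $k$, the Taylor series of $\mu_k$ at $0$ contains no monomial of $k$-weight less than $1$.

For $a\in(0,\infty)^N$, let $\operatorname{ord}_af$ be the least degree in the Taylor series of $f$ when every $z_j^\nu$ is given degree $a_j$. If all $E_\nu$ equal $E$, then (2.2) shows that $\mu$ is adapted exactly when
$$\operatorname{ord}_a\mu_k\ge a_k\quad\text{for all }k\text{ and all }0\neq a\in\Gamma(E). \tag{2.4}$$

**Lemma 2.3.** *The inverse of an $E$-adapted local diffeomorphism $\phi$ is $E$-adapted. If $\mu$ is adapted and each $\psi_\nu$ is $E_\nu$-adapted, then $\mu(\psi_1(z^1),\dots,\psi_r(z^r))$ is adapted.*

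*Proof.* By (2.4), composition with $\phi$ preserves the ideal $\{\operatorname{ord}_a\ge a_k\}$ of formal power series. The induced map on the finite-dimensional quotient is surjective, hence injective. Since $(\phi^{-1})_k\circ\phi=z_k$ lies in the ideal, so does $(\phi^{-1})_k$.

For the second assertion, apply (2.4) to $\psi_\nu$ with $a=p^k$. It shows that every monomial in the $j$th component of $\psi_\nu$ has $k$-weight at least $1/e_\nu(k,j)$. ∎

## 3. Dyadic decomposition of kernels

We multiply $N$ one-parameter partitions of unity. (For the Littlewood–Paley theory of these classes, see [HNR].) Let $\theta$ be smooth, equal to $1$ on $[-1,1]^N$, and supported in $[-2,2]^N$. Put $\theta^j_i(\xi)=\theta(2^{-ie(\cdot,j)}\xi)$ for $i\ge0$, put $\theta^j_{-1}=0$, and define
$$\Delta_I=\prod_{j=1}^N(\theta^j_{I_j}-\theta^j_{I_j-1}),\qquad I\in\mathbb N^N.$$
Then $\sum_I\Delta_I=1$, and $|\ell(\xi)-I|\le C$ on the support of $\Delta_I$.

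Whenever $\Delta_I\ne0$, choose $\xi_I$ in its support and put $a(I)=\ell(\xi_I)\in\Gamma(E)$. We write $a$ for $a(I)$, $\Delta_a$ for $\Delta_I$, and $\sum_a$ for the sum over these $I$. Since $a_k\le e(k,j)I_j+C$, we have $|\partial^\alpha\Delta_a|\lesssim2^{-a\cdot\alpha}$.

**Lemma 3.1.** *Let $K\in\mathcal P^s(E)$.*

(a) *We have $K=\sum_a2^{s\cdot a}[\varphi_a]_a$ in $\mathcal S'$, with $\{\varphi_a\}$ bounded in $\mathcal S$.*

(b) *There are $\eta,D_0>0$, depending only on $E$, with the following property. Suppose that $c\in\Gamma(E)$, $c\le a$ and $D=|a-c|_\infty\ge D_0$. Let $S=\{k:a_k-c_k\ge\eta D\}$. Then for every $m$,*
$$\varphi_a=\Big(\sum_{k\in S}\partial_k^2\Big)^m\psi,$$
*where $\psi$ lies in a bounded subset of $\mathcal S$ independent of $a$ and $c$.*

*Proof.* Put $\widehat{\varphi_a}(\zeta)=2^{-s\cdot a}(\widehat K\Delta_a)(2^a\zeta)$. These functions are bounded in $C_c^\infty$, which proves (a).

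For (b), choose $j$ with $a_j-c_j=D$. Given $\xi\in\operatorname{supp}\Delta_a$, let $k$ attain the maximum defining $\rho_j(\xi)$. Since $a,c\in\Gamma(E)$,
$$a_k+C\ge\log_2\langle\xi_k\rangle\ge e(k,j)a_j-C\ge\max\{a_k,\ c_k+e(k,j)D\}-C.$$
For small $\eta$ and large $D_0$, this gives $k\in S$ and $|\xi_k|\gtrsim2^{a_k}$. Hence $\sum_{k\in S}\zeta_k^2\gtrsim1$ on the support of $\widehat{\varphi_a}$. Take $\widehat\psi=(-\sum_{k\in S}\zeta_k^2)^{-m}\widehat{\varphi_a}$. ∎

By (a), every $K\in\mathcal P^0(E)$ satisfies
$$|K(y)|\lesssim\sum_{I\in\mathbb N^N}\prod_j2^{I_j}\langle2^{I_j}y_j\rangle^{-2}\lesssim|y_1\cdots y_N|^{-1}. \tag{3.1}$$

## 4. Composition of kernels

Let $r\ge1$, and let $\mu$ be a smooth map from a neighborhood of $0$ in $(\mathbb R^N)^r$ to $\mathbb R^N$, with $\mu(0)=0$. Assume that its restriction $\phi_\nu$ to the $\nu$th factor is a local diffeomorphism for each $\nu$. Number the coordinates of $z^\nu$ so that $\phi_\nu'(0)$ has no zero on its diagonal. This is possible because its determinant is nonzero.

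For kernels with small support, define $H=\mu_*(K_1\otimes\dots\otimes K_r)$ by
$$\langle H,f\rangle=\langle K_1\otimes\dots\otimes K_r,\ f\circ\mu\rangle.$$
If $\mu$ is the product in a group, $H$ is the convolution of the kernels. Put $\underline\rho=\min_\nu\rho_{E_\nu}$.

**Theorem 4.1.** *The following are equivalent. In* (b) *and* (c) *the kernels are supported in a fixed, sufficiently small closed ball.*

(a) *$\mu$ is adapted to $(E_1,\dots,E_r)$.*

(b) *For all $s^\nu\in\mathbb R^N$, all $K_\nu\in\mathcal P^{s^\nu}(E_\nu)$ and all $\alpha$,*
$$|\partial^\alpha\widehat H|\le C_\alpha\,\underline\rho^{-\alpha}\prod_\nu\rho_{E_\nu}^{s^\nu}. \tag{4.1}$$

(c) *For all nonzero $a^\nu\in\Gamma(E_\nu)$ and all $K_\nu\in\mathcal{CZ}_{a^\nu}$, the function $\widehat H$ is bounded, and off the coordinate hyperplanes $H$ is a function with $|H(y)|\le C|y_1\cdots y_N|^{-1}$.*

With $s^\nu=0$, (b) gives $H\in\mathcal P^0(\max_\nu E_\nu)$. So (b) implies (c), by (3.1). The rest of the proof is organized as follows.

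1. Section 4.1 estimates the composition of dyadic pieces in two ways, using smoothness and then cancellation. Together these show that, at a frequency $\xi$, only scales close to $\ell_{E_\nu}(\xi)$ matter. This proves (b) from (a).
2. Section 4.2 uses the size bound in (c) to exclude forbidden monomials involving a single $z^\nu$.
3. Section 4.3 shows that any other forbidden monomial produces an unbounded $\widehat H$.

### 4.1 Sufficiency

For later use we include an amplitude and a parameter.

**Proposition 4.2.** *Let $U$ be an open set of parameters and $\Omega$ a ball about $0$ in $(\mathbb R^N)^r$. Let $\mu(x,\mathbf z)$ be smooth on $U\times\Omega$ and adapted for each $x$. Assume that, for every function $l\mapsto\nu(l)$,*
$$\det\big(\partial\mu_k/\partial z_l^{\nu(l)}\big)_{k,l}\ne0\quad\text{on }U\times\Omega. \tag{4.2}$$
*For $b\in C_c^\infty(U\times\Omega)$ and $K_\nu\in\mathcal P^{s^\nu}(E_\nu)$, put*
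$$F(x,\xi)=\big\langle K_1\otimes\dots\otimes K_r,\ b(x,\cdot)e^{-i\xi\cdot\mu(x,\cdot)}\big\rangle.$$
*Then each $\partial_x^\beta F$ satisfies (4.1), uniformly in $x$. For $b$ supported in a fixed compact set, each constant is controlled by a product of seminorms of $b$ and the $K_\nu$.*

*Proof.* Choose an integer $R\ge\max e_\nu(k,j)$. Every monomial of degree $R$ has $k$-weight at least $1$. Taylor's formula therefore gives
$$\mu_k(x,\mathbf z)=\sum_\kappa\mathbf z^\kappa g_{k,\kappa}(x,\mathbf z), \tag{4.3}$$
where the $g_{k,\kappa}$ are smooth, $|\kappa|\le R$, and each $\mathbf z^\kappa$ has $k$-weight at least $1$.

For $\mathbf c=(c^1,\dots,c^r)\in\prod_\nu\Gamma(E_\nu)$ put $\underline c=\min_\nu c^\nu$. By (2.2), $\mathbf c\cdot\kappa\ge\underline c_k$ for every term of (4.3). Hence
$$G^{\mathbf c}(x,\mathbf y)=2^{\underline c}\mu(x,2^{-\mathbf c}\mathbf y)\quad\text{and all its derivatives are }O(\langle\mathbf y\rangle^R) \tag{4.4}$$
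wherever $(x,2^{-\mathbf c}\mathbf y)\in\operatorname{supp}b$, uniformly in $\mathbf c$.

Apply Lemma 3.1 to each kernel. With $\mathbf s=(s^1,\dots,s^r)$, we obtain $F=\sum_{\mathbf a}2^{\mathbf s\cdot\mathbf a}F_{\mathbf a}$, where
$$F_{\mathbf a}(x,\xi)=\int\Phi_{\mathbf a}(\mathbf y)\,b(x,2^{-\mathbf a}\mathbf y)\,e^{-i\lambda\cdot G^{\mathbf a}(x,\mathbf y)}d\mathbf y,\qquad\lambda=2^{-\underline a}\xi.$$
Here $\Phi_{\mathbf a}=\bigotimes_\nu\varphi_{\nu,a^\nu}$ is bounded in $\mathcal S$.

*Step 1: smoothness.* This step is a version of [NRSW1, Lemma 6.17]. For each $l$ choose $\nu(l)$ with $a_l^{\nu(l)}=\underline a_l$. The matrix
$$Q_{kl}=\partial G_k^{\mathbf a}/\partial y_l^{\nu(l)}=2^{\underline a_k-\underline a_l}\,\partial\mu_k/\partial z_l^{\nu(l)}$$
is conjugate to the matrix in (4.2). Its determinant is therefore uniformly bounded away from zero on the support of the integrand. By (4.4) and Cramer's rule, $Q^{-1}$ and its derivatives grow at most polynomially in $\mathbf y$, uniformly in $\mathbf a$.

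The vector field $V_k=\sum_l(Q^{-1})_{lk}\,\partial/\partial y_l^{\nu(l)}$ multiplies the exponential by $-i\lambda_k$. Differentiate under the integral and integrate by parts with these fields. For every $M$ we get
$$|\partial_x^\beta\partial_\xi^\alpha F_{\mathbf a}|\lesssim2^{-\underline a\cdot\alpha}\langle\lambda\rangle^{-M}. \tag{4.5}$$

*Step 2: cancellation.* Fix $x$ and $\xi$. Put $\ell^\nu=\ell_{E_\nu}(\xi)$ and
$$c^\nu=\min(a^\nu,\ell^\nu)\in\Gamma(E_\nu),\qquad D=|\mathbf a-\mathbf c|_\infty.$$
Since $|\xi_k|\le2^{\ell_k^\nu}$, we have $2^{-\underline c_k}|\xi_k|\le\max(1,|\lambda_k|)$. By (4.4), we can write
$$\partial_x^\beta\partial_\xi^\alpha\big(be^{-i\xi\cdot\mu}\big)=2^{-\underline c\cdot\alpha}h(2^{\mathbf c}\mathbf z),$$
where the derivatives of $h(\mathbf y)$ of order $n$ are $O\big((\langle\lambda\rangle\langle\mathbf y\rangle^R)^{n+|\alpha|+|\beta|}\big)$. Thus
$$\partial_x^\beta\partial_\xi^\alpha F_{\mathbf a}=2^{-\underline c\cdot\alpha}\int\Phi_{\mathbf a}(\mathbf y)\,h(2^{\mathbf c-\mathbf a}\mathbf y)\,d\mathbf y.$$

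If $D\ge D_0$, apply Lemma 3.1(b) to a factor with $|a^\nu-c^\nu|_\infty=D$, and integrate by parts. Each derivative gains $2^{-\eta D}$, and $|2^{\mathbf c-\mathbf a}\mathbf y|\le|\mathbf y|$. So, for every $m$,
$$|\partial_x^\beta\partial_\xi^\alpha F_{\mathbf a}|\lesssim2^{-\underline c\cdot\alpha}\,2^{-2m\eta D}\langle\lambda\rangle^{2m+|\alpha|+|\beta|}. \tag{4.6}$$
For $D<D_0$ this holds without integration by parts.

*Step 3: summation.* Take the geometric mean of (4.5) and (4.6), choosing first $m$ and then the exponent in (4.5) large. Since $\underline c\le\underline a$, we obtain the bound $2^{-\underline c\cdot\alpha}2^{-MD}\langle\lambda\rangle^{-M}$ for every $M$.

Also $\langle\xi_k\rangle\le2^{a_k^\nu}\langle\lambda\rangle$ and $a_k^\nu/e_\nu(k,j)\le a_j^\nu$. Hence
$$0\le\ell_j^\nu-c_j^\nu\le C\log_2\langle\lambda\rangle.$$
It follows that, for every $M$,
$$|\partial_x^\beta\partial_\xi^\alpha F_{\mathbf a}|\lesssim\underline\rho(\xi)^{-\alpha}\prod_\nu2^{-M|a^\nu-\ell^\nu|}.$$
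Multiply by $2^{\mathbf s\cdot\mathbf a}$ and sum. Each unit cube contains boundedly many of the $\mathbf a$, so this gives (4.1). ∎

*Proof that* (a) *implies* (b). Each $\phi_\nu$ is $E_\nu$-adapted. The case $r=1$ of the proposition gives $(\phi_\nu)_*K_\nu\in\mathcal P^{s^\nu}(E_\nu)$.

By Lemma 2.3, the map $\mu(\phi_1^{-1}(z^1),\dots,\phi_r^{-1}(z^r))$ is adapted. Its linear part is $z^1+\dots+z^r$, so it satisfies (4.2) near $0$. Apply the proposition to this map and the kernels $(\phi_\nu)_*K_\nu$, with $b=1$ near their supports. ∎

### 4.2 Necessity: monomials in one factor

Assume (c) and fix the homogeneities $a^\nu$. Consider the multilinear forms $\widehat H(\xi)$, for $\xi\in\mathbb R^N$, and $\langle H,g\rangle$, for test functions $g$ supported off the coordinate hyperplanes with $\int|g|\,|y_1\cdots y_N|^{-1}dy\le1$. They are separately continuous and pointwise bounded. Apply the Banach–Steinhaus theorem in one variable at a time. It shows that *both bounds in* (c) *are uniform when the $K_\nu$ range over bounded sets.*

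Fix $\nu$, take all the other kernels to be Dirac masses, and write $\phi=\phi_\nu$. Let $0\ne a\in\Gamma(E_\nu)$ and $\tau_j=\operatorname{ord}_a\phi_j$. Our numbering of the coordinates gives $\tau_j\le a_j$. As $t\to\infty$,
$$2^{t\tau}\phi(2^{-ta}z)\longrightarrow P(z)$$
locally uniformly, where $P_j$ is a nonzero polynomial, homogeneous of degree $\tau_j$.

Choose $0\le\varphi\in C_c^\infty$ with integral $1$. Apply the uniform size bound to the kernel $[\varphi]_{ta}$ and the test function $g(2^{t\tau}y)$, and let $t\to\infty$. We get
$$\Big|\int\varphi(z)g(P(z))\,dz\Big|\le C\int\frac{|g(y)|}{|y_1\cdots y_N|}\,dy.$$
So the probability measure $P_*(\varphi\,dz)$ is absolutely continuous off the coordinate hyperplanes. It gives them no mass, since each $P_j\not\equiv0$. By Sard's theorem, $\det P'\not\equiv0$.

But $\det P'$ is a polynomial, homogeneous of degree $\sum_j(\tau_j-a_j)$. This degree cannot be negative, so $\tau=a$. By (2.4), $\phi_\nu$ is $E_\nu$-adapted.

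### 4.3 Necessity: mixed monomials

We produce a logarithmic divergence along a line of scales. This mechanism goes back to Nagel and Wainger [NW]; see also [Z].

Suppose that $\mu_k$ contains a monomial of $k$-weight less than $1$. Let $a^\nu=(1/e_\nu(k,j))_j$. Give $\mathbf z^\kappa$ the multi-degree $(a^\nu\cdot\kappa^\nu)_{\nu=1}^r$, whose entries add up to its $k$-weight.

A bounded set contains only finitely many multi-degrees. So we can choose $t\in(0,\infty)^r$ close to $(1,\dots,1)$ such that $t\cdot d$ has a unique minimizer $d$ among the multi-degrees occurring in $\mu_k$, and such that $\sum_\nu d_\nu<1$. By Section 4.2, the set $S=\{\nu:d_\nu>0\}$ has $q\ge2$ elements.

Let $P\ne0$ be the part of the Taylor series of $\mu_k$ of multi-degree $d$. Then, locally uniformly as $n\to\infty$,
$$2^{n\,t\cdot d}\mu_k(2^{-nt_1a^1}z^1,\dots,2^{-nt_ra^r}z^r)\longrightarrow P(\mathbf z). \tag{4.7}$$
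The polynomial $P$ depends only on the $z^\nu$ with $\nu\in S$, and vanishes when any one of them is zero.

Choose $\mathbf w$ with $P(\mathbf w)\notin2\pi\mathbb Z$. The integral of $e^{-iP}$ against $\bigotimes_{\nu\in S}(\delta_{w^\nu}-\delta_0)$ is $e^{-iP(\mathbf w)}-1\ne0$. Mollifying, we find $\varphi_\nu\in C_c^\infty$ of integral zero with
$$A=\Big\langle\bigotimes_{\nu\in S}\varphi_\nu,\ e^{-iP}\Big\rangle\ne0.$$

Since $q\ge2$, there are nonzero real numbers $\sigma_\nu$, $\nu\in S$, with $\sum_S\sigma_\nu d_\nu=0$. Given $q$th roots of unity $\omega_1,\dots,\omega_J$, put
$$L_\nu=\sum_{j=1}^J\omega_j[\varphi_\nu]_{j\sigma_\nu a^\nu},\qquad K_\nu=[L_\nu]_{nt_\nu a^\nu}\qquad(\nu\in S).$$
Put $K_\nu=\delta_0$ for $\nu\notin S$. For $n$ large in terms of $J$, these kernels have small support. By (2.3) they then lie in bounded sets that do not depend on $J$, $n$ or the $\omega_j$.

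Evaluate $\widehat H$ at the point of the $k$th axis with coordinate $2^{n\,t\cdot d}$, and let $n\to\infty$. By (4.7),
$$\Big|\Big\langle\bigotimes_{\nu\in S}L_\nu,\ e^{-iP}\Big\rangle\Big|\le C,$$
with $C$ independent of $J$ and the $\omega_j$.

Now average over all choices of the $\omega_j$. The mean of $\prod_{\nu\in S}\omega_{j_\nu}$ is $1$ if all the $j_\nu$ agree, and $0$ otherwise. Each of the $J$ surviving terms equals $A$, because $\sum_S\sigma_\nu d_\nu=0$. Thus $J|A|\le C$ for every $J$, which is impossible. This proves Theorem 4.1. ∎

## 5. Extended kernels and operators

Let $M$ be a smooth manifold with a smooth positive density. Let $\gamma(x,z)\in M$ be smooth near $M\times\{0\}\subset M\times\mathbb R^N$, with $\gamma(x,0)=x$. Assume that the vector fields $X_j=\partial_{z_j}\gamma|_{z=0}$ span every tangent space. If $N=\dim M$, we call $\gamma$ a *system of charts* and write $z^x=\gamma(x,\cdot)^{-1}$.

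**Definition 5.1.** $\Psi^s(E,\gamma)$ consists of the operators
$$Tf(x)=\big\langle K(x,\cdot),\ f(\gamma(x,\cdot))\big\rangle+Rf(x).$$
Here $x\mapsto K(x,\cdot)$ is a smooth, compactly supported map into $\mathcal P^s(E)$. The kernels are supported in a ball $|z|\le\epsilon$ on which $\gamma(x,\cdot)$ is a submersion. The operator $R$ is *smoothing*, meaning that its kernel is in $C_c^\infty(M\times M)$.

Cutting $K$ off to a smaller ball changes only $R$. So we may always take $\epsilon$ as small as we wish, and then $\gamma(\cdot,z)$ is a diffeomorphism near the $x$-support. Both $T$ and its transpose therefore map $C^\infty$ continuously to $C_c^\infty$. In particular, composing $T$ on either side with a smoothing operator gives a smoothing operator.

As in [NRSW2, Section 12], a partition of unity and a Fourier series in $x$ give
$$K(x,z)=\sum_nb_n(x)K_n(z). \tag{5.1}$$
The $b_n$ have a common compact support, and each of their $C^m$ norms grows at most polynomially in $n$. The $K_n$ are supported in $|z|\le\epsilon$ and decrease rapidly in $\mathcal P^s(E)$.

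An *$r$-fold composition law* is a smooth map $\mu(x,\mathbf z)=z^1+\dots+z^r+O(|\mathbf z|^2)$, defined near $M\times\{0\}$, with
$$\gamma(\cdots\gamma(\gamma(x,z^1),z^2)\cdots,z^r)=\gamma(x,\mu(x,\mathbf z)).$$
A system of charts has exactly one for each $r$.

**Theorem 5.2.**

(a) *Suppose that $\gamma$ has a composition law adapted to $(E_1,\dots,E_r)$ at every $x$, and let $T_\nu\in\Psi^{s^\nu}(E_\nu,\gamma)$. Then, modulo a smoothing operator, $T_1\cdots T_r$ has a kernel $H(x,\cdot)$ which satisfies (4.1) together with all its $x$-derivatives.*

(b) *If $\gamma$ is a system of charts, then*
$$\Psi^0(E_1,\gamma)\cdots\Psi^0(E_r,\gamma)\subset\Psi^0(E,\gamma)$$
*if and only if $E\ge E_\nu$ for all $\nu$ and the composition law is adapted to $(E_1,\dots,E_r)$ at every $x$.*

*Proof.* (a) Discard smoothing terms and expand each kernel as in (5.1). The Fourier transform of a single term of the composition has the form in Proposition 4.2. Its amplitude is a cutoff times $b_1(x)b_2(\gamma(x,z^1))\cdots$. The seminorm bounds in that proposition allow us to sum the series.

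(b) Sufficiency follows from (a). Conversely, fix $x_0$, and let $T_\nu$ have the kernel $\psi(x)K_\nu(z)$, where $\psi=1$ near $x_0$ and $K_\nu\in\mathcal P^0(E_\nu)$ has small support. Then
$$T_1\cdots T_rf(x_0)=\langle H,f(\gamma(x_0,\cdot))\rangle,\qquad H=\mu(x_0,\cdot)_*(K_1\otimes\dots\otimes K_r).$$
Since $\gamma(x_0,\cdot)$ is a chart, the hypothesis says that $H$ differs from an element of $\mathcal P^0(E)$ by a function in $C_c^\infty$. So $H\in\mathcal P^0(E)$.

By (3.1) and Theorem 4.1, $\mu(x_0,\cdot)$ is adapted. Taking all kernels but one to be $\delta_0$ gives $\mathcal P^0(E_\nu)\subset\mathcal P^0(E)$, and (2.1) gives $E_\nu\le E$. ∎

## 6. Operators associated with vector fields

Let $X_1,\dots,X_N$ be smooth real vector fields spanning every tangent space. They need not be independent. We write $\Psi^s(E,X)$ for the class defined by $\gamma(x,z)=\exp(z\cdot X)x$.

### 6.1 The bracket condition

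Consider the condition that there are $c_{ij}^k\in C^\infty(M)$ with
$$[X_i,X_j]=\sum_kc_{ij}^kX_k,\qquad c_{ij}^k=0\ \text{ whenever }\ \frac1{e(k,i)}+\frac1{e(k,j)}<1. \tag{6.1}$$
It is a case of the integrability hypothesis of [S1].

**Theorem 6.1.** *Each $\Psi^s(E,X)$ is closed under adjoints. If (6.1) holds, then $\Psi^s(E,X)\Psi^{s'}(E,X)\subset\Psi^{s+s'}(E,X)$ for all $s,s'\in\mathbb R^N$.*

*Proof.* The inverse of $\gamma(\cdot,z)$ is $\gamma(\cdot,-z)$. So the adjoint has the kernel $\overline{K(\gamma(x,z),-z)}$ times a smooth Jacobian factor. This belongs to the class by (5.1) and Proposition 4.2 with $r=1$ and $\mu=z$.

For the composition, Theorem 5.2(a) reduces us to constructing an adapted two-fold law. We use a differential equation of the kind employed in [TW] and [S1]. We may assume that $c_{ij}^k=-c_{ji}^k$. Put $Z=z\cdot X$ and $y(t)=\exp(tZ)x$, and solve the matrix equation
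$$A'(t)=I+C(t)A(t),\qquad A(0)=0,\qquad C_{kl}(t)=\sum_iz_ic_{li}^k(y(t)).$$

In local coordinates $[X_l,Z]=(DZ)X_l-(DX_l)Z$. It follows that $v(t)=\sum_kA_{kj}(t)X_k(y(t))$ solves $v'=X_j+(DZ)v$ with $v(0)=0$. So does $\partial_{z_j}y(t)$. Writing $A(x,z)$ for the value at $t=1$, we conclude that
$$\partial_{z_j}\gamma(x,z)=\sum_kA_{kj}(x,z)X_k(\gamma(x,z)).$$
We have $A(x,0)=I$. Also $A(x,z)z=z$, because $C(t)z=0$.

For small $z$, the map $\gamma(x,\cdot)$ therefore carries the vector field $Y_j=\sum_k(A^{-1})_{kj}\partial_{z_k}$ to $X_j$. Define
$$\mu(x,z,w)=\exp(w\cdot Y)z.$$
Then $\gamma(x,\mu)=\gamma(\gamma(x,z),w)$, and
$$\mu(x,z,0)=z,\qquad\mu(x,0,w)=w. \tag{6.2}$$
The second identity holds because $t\mapsto tw$ is an integral curve of $w\cdot Y$.

Let $0\ne a\in\Gamma(E)$. By (6.1) and (2.2), $c_{li}^k\not\equiv0$ implies $a_k\le a_l+a_i$. Hence $\operatorname{ord}_aC_{kl}\ge a_k-a_l$ as a function of $z$. This property is shared by the identity matrix and is preserved by sums, products and integration in $t$.

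Since $C=O(|z|)$, the Picard series shows that $A$ has the property. Since $A-I=O(|z|)$, the Neumann series shows that $A^{-1}$ has it too. Thus $w\cdot Y$ does not decrease $\operatorname{ord}_a$ in the variables $(z,w)$.

The Taylor series of $\mu_k$ is that of $\sum_n(w\cdot Y)^nz_k/n!$. So $\operatorname{ord}_a\mu_k\ge a_k$, and $\mu$ is adapted by (2.4). ∎

### 6.2 The $L^p$ boundedness of the operators

Condition (6.1) is not assumed in this subsection.

**Theorem 6.2.** *For every $E$, all operators in $\Psi^0(E,X)$ are bounded on $L^p(M)$ for $1<p<\infty$.*

We lift the kernel to a product kernel, in the spirit of [MRS], and apply the following case of [SS, Theorem 5.1].

**Theorem (Stein–Street).** *Split the variables $t=(t_i)$ into $N$ groups. Give each $t_i$ a degree $d_i\in[0,\infty)^N$ whose only nonzero entry is the one for its group. Give smooth vector fields $Z_i$, on an open subset of Euclidean space, the same degrees, and let degrees add under brackets. Suppose that some finite list $(Z_u)$ of iterated commutators, containing the $Z_i$, satisfies*
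$$[\delta^{d_u}Z_u,\delta^{d_v}Z_v]=\sum_wc_{uv}^{w,\delta}\,\delta^{d_w}Z_w\qquad(\delta\in[0,1]^N),$$
*with coefficients bounded in $C^\infty$.*

*Then for each cutoff $\psi$ there is $\epsilon>0$ such that $f\mapsto\psi(x)\int f(\exp(t\cdot Z)x)L(t)\,dt$ is bounded on $L^p$, $1<p<\infty$, whenever $L=\sum_{I\in\mathbb N^N}\varsigma_I^{(I)}$. Here the $\varsigma_I$ are bounded in $C_c^\infty(|t|<\epsilon)$ and have integral zero in each group of variables, and $\varsigma^{(I)}=[\varsigma]_{(I\cdot d_i)_i}$.*

*Proof of Theorem 6.2.* By (5.1) and the closed graph theorem, it suffices to treat a kernel $\psi(x)K(z)$ with $\psi$ supported in a coordinate patch.

Let $t=(z^1,\dots,z^N)$. Attach to $z_j^\nu$ the field $X_j$ and the degree $e(j,\nu)$ in the $\nu$th parameter. Then $\exp(t\cdot Z)x=\gamma(x,z^1+\dots+z^N)$.

Take the list of commutators of length at most $R$, where $R\ge\max e/\min e$. A longer commutator is a smooth combination of the $X_j$. If $\delta_\nu$ is the largest entry of $\delta$, its scaling factor is at most $\delta_\nu^{R\min e}\le\delta_\nu^{e(j,\nu)}$ for all $j$. Together with the Jacobi identity, this verifies the hypothesis on the vector fields.

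It remains to lift $K$. Only finitely many nonzero $\Delta_I$ have some $I_\nu=0$, and they contribute a Schwartz function. Choose $\chi_\nu\in C_c^\infty(\mathbb R^N\setminus\{0\})$ equal to $1$ on the support of $\theta(\xi)-\theta(2^{e(\cdot,\nu)}\xi)$. For the remaining $I$, define
$$\widehat{L_I}(\xi^1,\dots,\xi^N)=(\widehat K\Delta_I)(\xi_1^1,\xi_2^2,\dots,\xi_N^N)\prod_\nu\chi_\nu(2^{-I_\nu e(\cdot,\nu)}\xi^\nu).$$
On the diagonal $\xi^1=\dots=\xi^N$ this equals $\widehat K\Delta_I$. So the map $t\mapsto\sum_\nu z^\nu$ pushes $L_I$ forward to the $I$th dyadic piece of $K$.

Since $e(\nu,\nu)=1$, we have $L_I=\varsigma_I^{(I)}$ with $\widehat{\varsigma_I}$ bounded in $C_c^\infty((\mathbb R^N\setminus\{0\})^N)$. Thus $\varsigma_I=\mathcal Dg_I$, where $\mathcal D$ is the product of the Laplacians in the $z^\nu$ and $\{g_I\}$ is bounded in $\mathcal S$.

Split $g_I$ with a dyadic partition of unity for the dilations with all $N$ parameters equal, and apply $\mathcal D$ to each piece. With $\mathbf 1=(1,\dots,1)$, this gives
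$$L_I=\sum_{l\ge0}\varsigma_{I,l}^{(I-l\mathbf 1)}.$$
The $\varsigma_{I,l}$ are supported in $|t|\le\epsilon/2$ and have integral zero in each $z^\nu$. All their seminorms decrease faster than any power of $2^{-l}$, uniformly in $I$.

The terms with $l\le\min_\nu I_\nu$, grouped by the value of $I-l\mathbf 1$, form a kernel to which the Stein–Street theorem applies. In the other terms $|I|\lesssim1+l$, since $I$ lies within bounded distance of $\Gamma(E)$. So they sum to a Schwartz function. The push-forward of the first part therefore differs from $K$ by a smooth function of small support, which gives a smoothing operator. ∎

## 7. The algebra of operators

**Theorem 7.1.** *Let $\gamma$ be a system of charts with frame $X$. Then $\Psi^0(E,\gamma)$ is closed under composition if and only if (1.1) holds.*

*In that case $X$ satisfies (6.1) and $\Psi^s(E,\gamma)=\Psi^s(E,X)$ for every $s$. Consequently $\Psi^s\Psi^{s'}\subset\Psi^{s+s'}$, each $\Psi^s$ is closed under adjoints, and the operators in $\Psi^0$ are bounded on $L^p$ for $1<p<\infty$.*

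*For the exponential charts of a frame, (1.1) is equivalent to (6.1).*

*Proof.* If $\Psi^0(E,\gamma)$ is an algebra, then by Theorem 5.2(b) the $r$-fold law $\mu$ is adapted for every $r$. The coefficient of $z_{j_1}^1\cdots z_{j_r}^r$ in $\mu_k(x,\cdot)$ is $(X_{j_1}\cdots X_{j_r}z_k^x)(x)$. This gives (1.1).

Conversely, assume (1.1). Since $c_{ij}^k(x)=([X_i,X_j]z_k^x)(x)$, the case $r=2$ gives (6.1). Let $\phi(x,w)=z^x(\exp(w\cdot X)x)$ be the change of charts. The Taylor series of $\phi_k$ is
$$\sum_n\frac{((w\cdot X)^nz_k^x)(x)}{n!},$$
so $\phi(x,\cdot)$ is adapted by (1.1). Its inverse is adapted by Lemma 2.3. Proposition 4.2 with $r=1$, together with (5.1), now gives $\Psi^s(E,\gamma)=\Psi^s(E,X)$. Theorems 6.1 and 6.2 give the stated consequences.

For exponential charts, (6.1) gives an algebra by Theorem 6.1, and hence gives (1.1). ∎

**Corollary 7.2.** *Let $G=\mathbb R^N$ be a nilpotent Lie group with identity $0$ and with polynomial multiplication and inversion. Then*
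$$\mathcal P^0(E_1)*\dots*\mathcal P^0(E_r)\subset\mathcal P^0(E)$$
*if and only if $E\ge E_\nu$ for all $\nu$ and the product $z^1\cdots z^r$ is adapted. If $\mathcal P^0(E)$ is an algebra, or if the coordinates are exponential, then convolution with any element of $\mathcal P^0(E)$ is bounded on $L^p(G)$, $1<p<\infty$.*

*Proof.* Write each kernel as a kernel of small support plus a Schwartz function. Every convolution with a Schwartz factor is Schwartz. The first assertion then follows from Theorem 4.1 and (2.1).

For the second, use $\gamma(x,z)=xz^{-1}$, whose two-fold law is $wz$. Theorems 5.2 and 7.1 in the first case, and Theorem 6.2 in the second, give a local $L^p$ bound for the part with small support. Sum this bound over a cover of $G$ by left translates with bounded overlap. The Schwartz part is integrable. ∎

In our normalization, the double monotonicity of [NRSW2] gives $1/e(k,j)\ge d_j/d_k$ for $j\le k$, where the $d_j$ are the exponents of the automorphic dilations. The $k$th component of the product is homogeneous of degree $d_k$ in the variables of index at most $k$. The product is therefore adapted, and Corollary 7.2 contains the main theorem of [NRSW2]. The examples of Section 1.2 follow by computing the $3$-weights of $xy'$ and $yx'$.

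**Example 7.3.** For dependent fields, (6.1) is not necessary. On the Heisenberg group take $[X_1,X_2]=X_3=X_4$. Let $e(3,1)=e(4,2)=2$, and let all other off-diagonal entries be $4$. Then (6.1) fails, since $\frac12+\frac14<1$.

Let $E'$ be the $3\times3$ matrix with $e'(3,1)=e'(3,2)=2$ and all other off-diagonal entries $4$. The frame $X'=(X_1,X_2,X_3)$ satisfies (6.1) for $E'$.

The operator defined by $K$ depends only on the restriction of $\widehat K$ to $\xi_4=\xi_3$. On this hyperplane $\rho_E=(\rho_1',\rho_2',\rho_3',\rho_3')$, where $\rho'=\rho_{E'}$. So the restriction is a multiplier for $E'$.

Conversely, any multiplier $m$ for $E'$ is the restriction of
$$\sum_a(m\Delta_a)(\xi_1,\xi_2,\xi_3)\,\chi(2^{-a_3}(\xi_4-\xi_3)),$$
where $\Delta_a$ is the partition for $E'$, $\chi\in C_c^\infty$ and $\chi(0)=1$. This is a multiplier for $E$, because the terms have bounded overlap and $(a_1,a_2,a_3,a_3)\in\Gamma(E)$. Hence $\Psi^0(E,X)=\Psi^0(E',X')$, which is an algebra.

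## 8. The role of pseudo-differential operators

Let $W_1,\dots,W_g$ be smooth vector fields whose commutators of length at most $q$ span every tangent space. No constant rank assumption is made. List these commutators as $X_1,\dots,X_N$, with lengths $1=d_1\le\dots\le d_N$, and put
$$e(k,j)=\max(1,d_k/d_j).$$

The Jacobi identity and the spanning hypothesis give $[X_i,X_j]=\sum_{d_k\le d_i+d_j}c_{ij}^kX_k$, so (6.1) holds. Moreover,
$$\rho_1=\max_k\langle\xi_k\rangle^{1/d_k}\le\rho_j\le\rho_N\approx\langle\xi\rangle.$$
Write $\Psi^{m,n}$ for $\Psi^s(E,X)$ with $\rho^s=\rho_N^m\rho_1^n$. By Section 6, $\Psi^{m,n}\Psi^{m',n'}\subset\Psi^{m+m',n+n'}$, and $\Psi^{0,0}$ acts boundedly on $L^p$. This may be compared with the bi-graded calculi of [SY] and [M].

Since $\rho_j\le\rho_1^{d_j}$, the class $\Psi^{0,n}$ contains the subelliptic operators defined by $|\partial_x^\beta\partial_\xi^\alpha\widehat K|\lesssim\rho_1^{n-d\cdot\alpha}$. In particular, $\psi W_i\in\Psi^{0,1}$ for every cutoff $\psi$.

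**Theorem 8.1.** *Let $P$ be a pseudo-differential operator of class $S_{1,0}^m$ with compactly supported kernel. Then $P\in\Psi^{m,0}$, and*
$$[P,T]\in\Psi^{m+m',\,n-1}\qquad\text{for every }T\in\Psi^{m',n}.$$
*In particular, if $m=m'=n=0$, then each $W_i[P,T]$ is bounded on $L^p$, $1<p<\infty$.*

*Proof.* Work in a small coordinate patch, where $P$ has the symbol $p(x,\eta)$. Complete the submersion $z\mapsto x-\gamma(x,z)$ to a local diffeomorphism $\phi_x$ of $\mathbb R^N$ that fixes $0$ and depends smoothly on $x$.

Let $\chi\in C_c^\infty(\mathbb R^{N-\dim M})$ with $\chi(0)=1$. Then $p(x,\eta)\chi(\zeta/\langle\eta\rangle)$ is an isotropic symbol of order $m$ on $\mathbb R^N$, equal to $p$ at $\zeta=0$. Cut its kernel off near $0$ and push it forward by $\phi_x^{-1}$. The result represents $P$ modulo a smoothing operator.

Every map fixing $0$ is adapted to the matrix with all entries $1$. So this kernel is isotropic of order $m$, by Proposition 4.2 and (5.1). In particular, $P\in\Psi^{m,0}$.

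For the commutator, (5.1) reduces us to kernels $b_1(x)K_1(z)$ and $b_2(x)K_2(w)$, one of which is isotropic. Let $\mu$ be the law of Theorem 6.1. By (6.2), $\mu-z-w=\sum_{i,j}z_iw_jg_{ij}$ with smooth $g_{ij}$. The maps $\mu_t=z+w+t(\mu-z-w)$ are adapted. Put
$$F_t(x,\xi)=\big\langle K_1\otimes K_2,\ b_1(x)b_2(\gamma(x,tz))e^{-i\xi\cdot\mu_t}\big\rangle.$$
Then $F_1$ is the Fourier transform of the kernel of the composition, while $F_0=b_1b_2\widehat K_1\widehat K_2$ does not depend on the order of the factors.

The derivative $\partial_tF_t$ is a finite sum of expressions covered by Proposition 4.2, with $t$ as an extra parameter. Some have the kernels $(z_iK_1,K_2)$. The others have the kernels $(z_iK_1,w_jK_2)$ and a factor $\xi_k$.

Multiplication by a coordinate gains $\rho_N^{-1}$ on the isotropic kernel and at least $\rho_1^{-1}$ on the other. The factor $\xi_k$ costs at most $\rho_N$. So every term gains $\rho_1^{-1}$. Integrating over $0\le t\le1$ and subtracting the results for the two orders of composition proves the theorem. ∎
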